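\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Sharp congruences for torus and $\Z/p$ actions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus or a group of odd prime order $p$ act on a Poincar\'e
duality space $M$. We study the total Betti number of the fixed point
set modulo $4$. For $\Z/p$-actions with fixed points we allow Jordan
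blocks of all sizes in $H^*(M;\F_p)$. We find exactly which sets of
degrees and sizes force this number to be determined by the cohomology
module, and we give a formula for it. For tori we prove a congruence
which needs no assumption on Betti numbers or on the existence of fixed
points. These results extend theorems of Sikora.
\end{abstract}

\maketitle

\subsection{Introduction}

Let $G$ be a torus or a cyclic group of odd prime order $p$, acting on a
Poincar\'e duality space $M$. Sikora \cite{Si} discovered that the total
Betti number of $M^G$ can often be read off, modulo $4$, from the
cohomology of $M$. His theorems have two kinds of hypotheses. In odd
dimensions they require a fixed point and a vanishing condition in even
degrees. For $G=\Z/p$ they also require that all Jordan blocks of the
action on $H^*(M;\F_p)$ have size $1$ or $p$, and that either
$H^*(M;\Z)$ have no $p$-torsion or certain differentials of a spectral
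sequence vanish. Hanke \cite{Ha2} showed that these differentials can be
non-zero. Allday, Hanke and Puppe \cite{AHP}, building on \cite{Ha1},
admitted blocks of size $p-1$ as well, assuming that $\Z/p$ is not a
direct summand of $H^*(M;\Z_{(p)})$. That assumption rules out all the
sizes $2,\dots,p-2$.

We treat blocks of arbitrary size. Theorem \ref{Zp} gives a congruence
under a condition on the set of degrees and sizes of the blocks. Theorem
\ref{sharp} shows that for actions with fixed points no weaker condition
on this set will do, for any odd $p$ and in any dimension. The main tool
is a matrix factorization of $(1+z)^p-1$ attached to the cochains of
$M$, whose rank we estimate when $1+z$ is a $p$-th root of unity. For
tori, Theorem \ref{torus} computes the correction term which appears
when Sikora's conditions in odd dimensions are dropped.

As in \cite{Si}, spaces are paracompact and of finite cohomological
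dimension, and $H^*$ is sheaf (Alexander--Spanier) cohomology. A
connected space is a $PD_K(n)$-space if its cohomology over the field
$K$ is a finite dimensional Poincar\'e duality algebra with top degree
$n>0$. Throughout, $p$ is an odd prime, $m=\lfloor n/2\rfloor$, and
$$b(X)=\dim H^*(X;\Q),\qquad b_p(X)=\dim H^*(X;\F_p).$$
We use the theorem of Bredon and Chang--Skjelbred: if $S^1$ acts on a
$PD_\Q(n)$-space, or $\Z/p$ on a $PD_{\F_p}(n)$-space, then the fixed
point set has finitely many components, and each is a Poincar\'e duality
space over the same field, of dimension $\equiv n$ mod $2$; see
\cite{Br2,CS} and \cite[5.2.1, 5.2.4]{AP}.

\subsection{Torus actions}

Let a torus $T$ act on a $PD_\Q(n)$-space $M$, with only finitely many
identity components of stabilizers. Then some circle $S^1\subset T$ has
the same fixed point set $F$ as $T$, \cite{Si}. For even $n$, Sikora
proved that $b(F)\equiv b(M)$ mod $4$, so let $n=2m+1$.

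The ring $H^*(M/S^1,F;\Q)=H^*_{S^1}(M,F;\Q)$ is a module over
$H^*(BS^1;\Q)=\Q[t]$. In Section \ref{sTorus} we define a fundamental
class $\int:H^{2m}(M/S^1,F;\Q)\to\Q$. It gives a symmetric bilinear form
$$Q(a,b)=\begin{cases}\int ab & \text{on $H^m(M/S^1,F;\Q)$, for even $m$,}\\
\int abt & \text{on $H^{m-1}(M/S^1,F;\Q)$, for odd $m$.}\end{cases}$$
For even $m$ it is modelled on the form which defines Lott's signature
of a smooth circle action, \cite{Lo}.

\begin{theorem}\label{torus}(Proof in Section \ref{sTorus})
For every such action with $n$ odd,
$$b(F)\equiv b(M)+2\rk Q \pmod 4.$$
If $n\equiv 1$ mod $4$, and $F'$ is the union of the components of $F$
of dimension $\equiv 1$ mod $4$, then also
$$b(F')\equiv b(M)+2\chi(M/S^1)\pmod 4.$$
\end{theorem}

Sikora assumes that $F\ne\emptyset$ and $H^i(M;\Q)=0$ for even $i$,
$0<i\le m$. Then $H^{2k}_{S^1}(M;\Q)=\Q t^k$ has no $\Q[t]$-torsion for
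$2k\le m$. We will see that $Q$ factors through this torsion, so $Q=0$
in his case.

\subsection{$\Z/p$-actions}

From now on $G=\Z/p$, $g$ is a generator of $G$, and $x=g-1$. The
indecomposable $\F_p[G]$-modules are $V_j=\F_p[x]/(x^j)$, $1\le j\le p$,
and $V_p$ is free. Decompose $H^*(X;\F_p)$ into indecomposable modules.
A summand $V_j$ of $H^i(X;\F_p)$ is a \emph{block} of degree $i$, size
$j$ and \emph{type} $(i,j)$.\medskip

\noindent{\bf Definition} {\em Types $(i,j)$ and $(i',j')$ are adjacent
if $|i-i'|=1$ and $|j-j'|\le 1$. A splitting of a set of types of sizes
less than $p$ is a division into small and large types, such that those
of size $1$ are small, those of size $p-1$ are large, and no small type
is adjacent to a large one.}\medskip

A splitting exists if and only if the set contains no chain of adjacent
types leading from size $1$ to size $p-1$.

\begin{proposition}\label{euler}(Proof in Section \ref{sEuler})
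Let $G$ act on $X$, where $b_p(X)<\infty$. If the set of types of
non-free blocks of $X$ has a splitting then, summing over these blocks,
$$\chi(X^G)=\sum_{\rm small}(-1)^i j-\sum_{\rm large}(-1)^i(p-j).$$
\end{proposition}

Let $G$ act on a $PD_{\F_p}(n)$-space $M$. Denote by $\Sigma(M)$ the set
of types of non-free blocks of degrees $1,\dots,m$. If $M^G=\emptyset$,
we put the type $(0,1)$ in $\Sigma(M)$ as well.\medskip

\noindent{\bf Definition} {\em For even $n$, a set of types is
admissible if it has a splitting. For odd $n$, it is admissible if it
contains
\begin{enumerate}
\item[(a)] no type $(i,1)$ with $i$ even,
\item[(b)] no type $(i,p-1)$ with $i$ odd, and
\item[(c)] no adjacent types $(i,j)$, $(i',j')$ with $i$ even and
$j\ge j'$.
\end{enumerate}}

If $\Sigma(M)$ is admissible, we divide all non-free blocks of $M$ into
small and large ones as follows. For even $n$ we use any splitting of
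$\Sigma(M)$; the block $H^0$ is small, and the type $(n-i,j)$ is treated
in the same way as its dual $(i,j)$. For $n\equiv 1$ mod $4$ the small
blocks are those of size $1$. For $n\equiv 3$ mod $4$ they are those of
size at most $p-2$. Summing over the non-free blocks of all degrees, put
$$w(M)=\sum_{\rm small} j+\sum_{\rm large}(p-j).$$

\begin{theorem}\label{Zp}(Proof in Section \ref{sZp})
If $G$ acts on a $PD_{\F_p}(n)$-space $M$ and $\Sigma(M)$ is admissible
then
$$b_p(M^G)\equiv w(M)\pmod 4.$$
\end{theorem}

Without admissibility, no function of the module $H^*(M;\F_p)$ can take
the place of $w(M)$.

\begin{theorem}\label{sharp}(Proof in Section \ref{sSharp})
Let $\Sigma\subset\{1,\dots,m\}\times\{1,\dots,p-1\}$ be a set which is
not admissible for $n$. There are closed, connected, oriented
$n$-manifolds $M'$ and $M''$, with smooth $G$-actions having fixed
points, such that $H^*(M';\F_p)\cong H^*(M'';\F_p)$ as graded
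$\F_p[G]$-modules, $\Sigma(M')\subset\Sigma$, and
$$b_p(M'^G)\equiv b_p(M''^G)+2\pmod 4.$$
\end{theorem}

Like the hypotheses on blocks in \cite{Si,AHP}, this criterion concerns
which types occur, and not their multiplicities. When only the sizes
$1,p-1,p$ occur, $w(M)$ is the number which appears in
\cite[Theorem 2]{AHP}. Both of Sikora's congruences for $\Z/p$ are
contained in the following special case.

\begin{corollary}\label{cor}(Proof in Section \ref{sZp})
Suppose that $M$ has no block of size $p-1$. If $n$ is odd, suppose also
that $M^G\ne\emptyset$ and that $H^i(M;\F_p)$ is a free $\F_p[G]$-module
for even $i$, $0<i\le m$. Then $b_p(M^G)$ is congruent mod $4$ to the
sum of the sizes of the non-free blocks of $M$.
\end{corollary}

\subsection{$\Z/p$-actions on $3$-manifolds}

For $n=3$ and $M^G\neq\emptyset$, only condition (b) is a restriction.

\begin{corollary}\label{three}
Let $G$ act on a closed, connected, orientable $3$-manifold $M$, with
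fixed point set consisting of $s>0$ circles. If $H^1(M;\F_p)$ has no
block of size $p-1$, then $s-1$ has the parity of the number of its
non-free blocks of odd size.
\end{corollary}

For blocks of sizes $1$ and $p$ this is due to Sikora \cite{Si}; see
also \cite{PS}. His actions on a connected sum of $p-1$ copies of
$S^1\times S^2$ show that the size $p-1$ has to be excluded.

\subsection{More examples}

\begin{example}
Let $p\ge5$, let $n$ be even and $1\le i<m$. Section \ref{sSharp}
constructs an action with fixed point set $S^i\times S^{n-2-i}$, whose
blocks have types $(0,1)$, $(i,2)$, $(i+1,1)$ and their duals. Here
$b_p(M^G)=4$ and $w(M)=8$. The number of non-free blocks, which is the
invariant used in \cite{Si}, is $6$. Thus the weights in $w(M)$ are
needed.
\end{example}

\begin{example}
Let $S^1$ act on the sphere bundle $M=S(TS^2\oplus\CC)\cong S^2\times S^3$
through the summand $\CC$. Then $F=\R P^3$, so Sikora's congruence
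fails. The orbit space is the disc bundle of $TS^2$. Hence $\rk Q=1$ and
$\chi(M/S^1)=2$, in agreement with both formulas of Theorem \ref{torus}.
\end{example}

\section{Representations of $\Z/p$}

All $\F_p[G]$-modules in this section are finitely generated. We write
$\Z_p$ for the $p$-adic integers, $\zeta$ for a primitive $p$-th root of
unity, and a bar for reduction mod $p$. A \emph{lattice} is a
$\Z_p[G]$-module which is finitely generated and free over $\Z_p$. Every
lattice is a sum of copies of $\Z_p$, $\Z_p[\zeta]$ and $\Z_p[G]$,
\cite[\S34B]{CR}. These reduce to $V_1,V_{p-1},V_p$, and the traces of
$g$ on them are $1,-1,0$.

The stable category of $\F_p[G]$-modules is the quotient of the bounded
derived category by the bounded complexes of free modules, \cite{Ri}.
The quotient functor respects triangles, tensor products and duals, and
Tate cohomology factors through it. A complex $C$ with finite
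dimensional cohomology is stably isomorphic to a module $\st{C}$ without
free summands, unique up to isomorphism. For $j<p$ we have
$\st{V_j[\pm1]}=V_{p-j}$. If $V$ has no free summands then
$$\hat H^0(G;V)=V^G,\quad \hat H^{-1}(G;V)=V/xV,\quad
\dim\st{V[1]}=p\dim V^G-\dim V.$$
The last number has the parity of the number of blocks of even size in
$V$.

The multiplicity of $V_j$ in a module $V$ is the dimension of
$$\mu_j(V)=\ker x^j/(\ker x^{j-1}+x\ker x^{j+1}),$$
and $\mu_j$ is an additive functor. The next lemma is standard.

\begin{lemma}\label{forms}
Let $\kappa:V\to V^*$ be an invariant bilinear form which is symmetric
if $j$ is even and skew-symmetric if $j$ is odd. If $\mu_j(\kappa)$ is
an isomorphism then $V_j$ has even multiplicity in $V$.
\end{lemma}

\begin{proof}
The formula $(f,b)\mapsto f(x^{j-1}b)$ gives a perfect pairing of
$\mu_j(V^*)$ with $\mu_j(V)$. Hence $\kappa(a)(x^{j-1}b)$ is a
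non-degenerate form on $\mu_j(V)$. It is skew-symmetric, because the
adjoint of $x$ is $-g^{-1}x$.
\end{proof}

\begin{proposition}\label{parity}
Let $L$ have no free summands and let $\kappa:L^*\to L$ be a symmetric
homomorphism. Suppose that $L^*\stackrel{\kappa}{\to}L\to U$ is a
triangle in the stable category, where $U=V_1^k\oplus V_{p-1}^k$. If
$\rho$ is the rank of $L^G\to U/xU$ then
$$k\equiv\dim\st{L[1]}+\rho\pmod 2.$$
\end{proposition}

\begin{proof}
The $2k$-dimensional space $U/xU$ is an extension of the kernel of
$\kappa$ on $\hat H^0$ by its cokernel on $\hat H^{-1}$. These two are
dual, since $\kappa$ is symmetric. So the image of $L$ in $U/xU$ has
dimension $k$. Choose a linear map $U/xU\to V_1^k$ which is bijective
both on this image and on the summand $V_1^k$. Then $U\to V_1^k$ is
split, with kernel $V_{p-1}^k$, and $L\to V_1^k$ is onto. The kernel $K$
of the latter map satisfies
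\begin{equation}\label{K}
xL\subset K,\qquad \dim K=\dim L-k,\qquad \dim K^G=\dim L^G-\rho,
\end{equation}
and $K$ maps to zero in $U/xU$.

The octahedral axiom gives a triangle
$L^*\stackrel{\lambda}{\to}K\to V_{p-1}^k$, in which $\lambda$ stably
lifts $\kappa$ and the second map stably lifts $K\to U$. The second map
is therefore zero on $\hat H^{-1}$. Hence $\lambda$ is onto on
$\hat H^{-1}$, and so it is onto.

The difference $\lambda-\kappa:L^*\to L$ factors through a free module
$\Phi$. Since $x^{p-1}$ kills $L$ and $L^*$, it factors as
$$L^*\to L^*/(L^*)^G\to x\Phi/x^{p-1}\Phi\to xL\subset K.$$
In particular $\kappa$ has its image in $K$, and by symmetry it kills
the annihilator $K^\perp$. As $K^\perp\subset(L^*)^G$, both $\lambda$
and $\kappa$ induce maps $K^*=L^*/K^\perp\to K$. The first is an
isomorphism, the second is symmetric, and their difference factors
through a sum of copies of $V_{p-2}$. Since $p-2$ is odd, the two maps
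agree under $\mu_j$ for even $j$. By Lemma \ref{forms}, $K$ has an even
number of blocks of even size. Thus $p\dim K^G-\dim K$ is even, and
(\ref{K}) completes the proof.
\end{proof}

\section{Matrix factorizations for complexes of lattices}

Let $(B,\partial)$ be a bounded cochain complex of lattices, and let
$\Lambda(B)=\sum(-1)^i\tr(g|B^i)$. We attach to $B$ a matrix
factorization in the sense of Eisenbud \cite{Ei}. Put $S=\Z_p[[z]]$ and
consider the polynomials
$$\phi(z)=(1+z)^p-1,\qquad \psi=\frac{\phi(z)-\phi(x)}{z-x}.$$
On $P^i=(S\otimes B^{i+1})\oplus(S\otimes B^i)$ define
$$d(a,b)=(-\partial a,\,(z-x)a+\partial b),\qquad h(a,b)=(\psi b,0).$$
Since $\phi(x)=0$ on $B$, we have $d^2=h^2=0$ and $dh+hd=\phi(z)$.

The complex $(\bar P,d)$ consists of free $\F_p[[z]]$-modules. Its
cohomology is $H^*(\bar B)$, with $z$ acting as $x$. By the Smith normal
form, $P$ has a homogeneous basis of vectors $u_\alpha,v_\alpha$, of
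degrees $i_\alpha-1$ and $i_\alpha$, such that
$$du_\alpha\equiv z^{j_\alpha}v_\alpha,\quad dv_\alpha\equiv0\pmod p,
\qquad 0\le j_\alpha\le p.$$
The indices $\alpha$ with $j_\alpha>0$ correspond to the blocks of
$H^*(\bar B)$, and $(i_\alpha,j_\alpha)$ is the type of the block. A
count of ranks shows that there are $\rk B^i$ indices of degree $i$. Put
$$e_\alpha=\begin{cases}j_\alpha&\text{for even $i_\alpha$,}\\
p-j_\alpha&\text{for odd $i_\alpha$,}\end{cases}
\qquad e'_\alpha=p-e_\alpha.$$
The non-free blocks are the indices with $0<e_\alpha<p$.

Let $D:P^{odd}\to P^{ev}$ and $D':P^{ev}\to P^{odd}$ be the restrictions
of $d+h$. Each index has one even and one odd basis vector, so $D$ and
$D'$ are square matrices on the set of indices, and $DD'=\phi(z)$. The
entry $D_{\alpha\gamma}$ goes from $\gamma$ to $\alpha$. We write $z^e$
for the diagonal matrix with entries $z^{e_\alpha}$.

\begin{lemma}\label{shape}
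After the entry $(\alpha,\gamma)$ is multiplied by
$(\sqrt p)^{\,i_\gamma-i_\alpha}$, the matrices $D$ and $D'$ become
$$z^e+\sqrt p\,\Theta+pE,\qquad z^{e'}+\sqrt p\,\Theta'+pE'.$$
Here $\Theta,\Theta',E,E'$ have entries in $S$, and
$\Theta_{\alpha\gamma}=\Theta'_{\alpha\gamma}=0$ unless
$|i_\alpha-i_\gamma|=1$. Moreover,
\begin{align}
z^{e_\alpha}\Theta'_{\alpha\gamma}+\Theta_{\alpha\gamma}z^{e'_\gamma}
&\equiv0\pmod p,\label{rel1}\\
\Theta\Theta'+z^eE'+Ez^{e'}&\equiv z\pmod{(p,z^2)}.\label{rel2}
\end{align}
\end{lemma}

\begin{proof}
The entries of $d$ raise $i$ by $0$, $1$ or $2$, and those of $h$ lower
it by $0$, $1$ or $2$. Apart from the terms $z^{j_\alpha}$, the entries
of $d$ are divisible by $p$. Those raising $i$ by $2$ are the
$u$-components of the vectors $dv_\gamma$. They are divisible by $p^2$,
because $dv_\gamma/p$ is a cocycle, and the cocycles of $\bar P$ are
spanned by the $v$'s. The entries of $h$ preserving $i$ are the
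$u$-components of the vectors $hv_\gamma$. Since
$dhv_\gamma\equiv z^pv_\gamma$, they reduce to $z^{p-j_\gamma}u_\gamma$
mod $p$. This proves the first statement. The multiplication is a
conjugation, so the product of the new matrices is still $\phi(z)$. Its
terms of orders $\sqrt p$ and $p$ give (\ref{rel1}) and (\ref{rel2}).
\end{proof}

If $s=e_\alpha+e_\gamma-p$ then (\ref{rel1}) shows that, modulo $p$,
\begin{equation}\label{div}
z^{\max(s,0)}\ \text{divides}\ \Theta_{\alpha\gamma},\qquad
z^{\max(-s,0)}\ \text{divides}\ \Theta'_{\alpha\gamma}.
\end{equation}
We now substitute $\pi=\zeta-1$ for $z$.

\begin{lemma}\label{trace}
The sum $\rk D(\pi)+\rk D'(\pi)$ is the number of indices, and
$$\Lambda(B)=\sum_\alpha e_\alpha-p\rk D'(\pi)
=p\rk D(\pi)-\sum_\alpha e'_\alpha.$$
\end{lemma}

\begin{proof}
Split $B\otimes\Q_p(\zeta)$ into eigenspaces of $g$, and let
$\chi_\zeta$ be the Euler characteristic of the $\zeta$-eigenspace. On
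this eigenspace $\pi-x$ vanishes and $\psi$ is invertible. On the others
$\pi-x$ is invertible and $\psi$ vanishes. So without the terms
$\partial$, the ranks of $D(\pi)$ and $D'(\pi)$ would be
$\rk B^{ev}-\chi_\zeta$ and $\rk B^{odd}+\chi_\zeta$. The terms
$\partial$ raise the degree in $B$, which the other terms preserve, so
they cannot lower these ranks. They cannot raise them either, because
$D(\pi)D'(\pi)=0$. It remains to note that
$\sum e_\alpha=\chi(B)+p\rk B^{odd}$ and
$\Lambda(B)=\chi(B)-p\chi_\zeta$.
\end{proof}

\begin{proposition}\label{key}
Let $I$ be a set of indices such that $e_\alpha\le p-2$ for
$\alpha\in I$, and $|e_\alpha+e_\gamma-p|\ge2$ for all
$\alpha,\gamma\in I$ of consecutive degrees. Then $\rk D(\pi)\ge|I|$.
The same holds with $e',D'$ in place of $e,D$.
\end{proposition}

\begin{proof}
Normalize the $p$-adic valuation so that $\pi$ has valuation $1$ and $p$
has valuation $p-1$. Let $\alpha,\gamma\in I$ and
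$s=e_\alpha+e_\gamma-p$. At $z=\pi$ the valuation of $pE_{\alpha\gamma}$
is at least $p-1>(e_\alpha+e_\gamma)/2$. By (\ref{div}), that of
$\sqrt p\,\Theta_{\alpha\gamma}$ is at least
\begin{equation}\label{val}
\frac{p-1}2+\max(s,0)=\frac{e_\alpha+e_\gamma}2+\frac{|s|-1}2.
\end{equation}
In the $I\times I$ submatrix of $z^e+\sqrt p\,\Theta+pE$ at $z=\pi$,
divide row $\alpha$ and column $\alpha$ by $(\sqrt\pi)^{e_\alpha}$. The
result is the identity matrix plus a matrix with entries of positive
valuation, so it is invertible. The proof for $D'$ is the same.
\end{proof}

\begin{corollary}\label{split}
If the set of types of non-free blocks of $H^*(\bar B)$ has a splitting
then
$$\Lambda(B)=\sum_{\rm small}(-1)^ij-\sum_{\rm large}(-1)^i(p-j).$$
\end{corollary}

\begin{proof}
Call the indices of size $0$ small and those of size $p$ large. Let $I$
consist of the small indices of even degree and the large indices of odd
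degree. In consecutive degrees
$|e_\alpha+e_\gamma-p|=|j_\alpha-j_\gamma|$. Hence Proposition \ref{key}
applies to $I$ and $D$, and also to the complement $I'$ and $D'$. By
Lemma \ref{trace}, $\rk D'(\pi)=|I'|$ and
$\Lambda(B)=\sum_Ie_\alpha-\sum_{I'}e'_\alpha$.
\end{proof}

\subsection{Truncated complexes}

Let $C$ be a bounded below complex of finitely generated free
$\Z_p[G]$-modules with bounded cohomology. Let $\tau_{\le m}\bar C$ be
the canonical truncation, and consider the stable map
$$L=\st{\tau_{\le m}\bar C}\longrightarrow U=\st{\bar C}.$$

\begin{proposition}\label{trunc}
Suppose that the non-free blocks of $H^*(\bar C)$ of degree at most $m$
satisfy
\begin{equation}\label{adm}
e_\alpha\ne1,\qquad e_\alpha+e_\gamma\notin\{p,p+1\}\
\text{ if }\ |i_\alpha-i_\gamma|=1.
\end{equation}
Let $r$ be the number of these blocks with $i_\alpha\not\equiv m$ mod
$2$ and $e_\alpha\le p-2$. Let $\sigma=\sum e'_\alpha-pr$, the sum
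running over all non-free blocks of degree at most $m$. Then
$\dim\st{L[1]}=\sigma$, and the map $L^G\to U/xU$ is zero.
\end{proposition}

\begin{proof}
\emph{Step 1: an inequality.} Let $B$ be any bounded complex of lattices
such that $H^i(\bar B)\cong H^i(\bar C)$ for $i\le m$ and $B^i=0$ for
$i>m+1$. Let $\ell$ be the number of non-free blocks of
$H^{m+1}(\bar B)$, and let $e(B)$ be the sum of their numbers
$e_\alpha$. Let $\ell_0$ be the number of indices with $e_\alpha=0$.

Let $I$ consist of the indices with $e'_\alpha=0$, together with the
non-free blocks of degree at most $m$ for which $e'_\alpha=1$ or
$i_\alpha\equiv m$ mod $2$. By (\ref{adm}), $e'_\alpha\le p-2$ on $I$.
Suppose that $\alpha,\gamma\in I$ have consecutive degrees. Then one of
$e'_\alpha,e'_\gamma$ is at most $1$, so their sum is at most $p-1$, and
equality is excluded by (\ref{adm}). Thus $\rk D'(\pi)\ge|I|$ by
Proposition \ref{key}. The complement of $I$ has $\ell_0+\ell+r$
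elements. By Lemma \ref{trace} we get two equivalent inequalities,
\begin{equation}\label{upper}
\rk D(\pi)\le\ell_0+\ell+r,\qquad \Lambda(B)\le e(B)-\sigma.
\end{equation}

\emph{Step 2: the case of equality.} Let $B_0$ be obtained from $C$ by
deleting the terms of degree greater than $m+1$. We show that for
$B=B_0$ the rank of $D$ modulo $(p,z)$ is already at least
$\ell_0+\ell+r$.

The $\Z/2$-graded complex $(P/(p,z)P,d+h)$ is exact. Indeed, filtering
it by the degree in $B_0$ leaves the maps $-x$ and $x^{p-1}$ on free
$\F_p[G]$-modules. Now filter it by $i_\alpha$ instead; its differential
does not raise $i_\alpha$. The rank of $D$ modulo $(p,z)$ is the sum of
the ranks of all differentials from odd to even elements in the
resulting spectral sequence. The zeroth differential contributes
$\ell_0$, and it leaves the basis vectors of the non-free blocks. The
$\ell$ odd vectors with $i_\alpha=m+1$ cannot be hit and cannot survive,
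so the differentials from them contribute $\ell$. It suffices to show
that the first differential has rank at least $r$ on the odd vectors
with $i_\alpha\le m$.

For $i\le m$ and $0<e<p$, let $W^i_e$ be the $\F_p$-vector space on the
indices with $(i_\alpha,e_\alpha)=(i,e)$. The first differential is
given by the entries of $\Theta$ which lower $i$, taken modulo $(p,z)$.
By (\ref{div}) and (\ref{adm}), its component $W^i_e\to W^{i-1}_f$
vanishes unless $e+f\le p-1$. It is therefore block triangular, and its
rank is at least the sum of the ranks of the components
$$\theta^i_e:W^i_e\to W^{i-1}_{p-1-e}.$$

Let $i<m$, $2\le e\le p-2$ and $f=p-1-e$. Consider the entries
$(\alpha,\gamma)$ of (\ref{rel2}) with both indices in $W^i_e$. The
terms with $E$ and $E'$ are divisible by $z^2$. By (\ref{div}), a term
$\Theta_{\alpha\delta}\Theta'_{\delta\gamma}$ is divisible mod $p$ by
$z^{|e+e_\delta-p|}$. So it matters only if $|e+e_\delta-p|\le1$. Then
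$\delta$ is a non-free block of degree at most $m$, and (\ref{adm})
gives $e_\delta=f$. In that case
$\Theta'_{\delta\gamma}\equiv-z\Theta_{\delta\gamma}$ mod $p$, by
(\ref{rel1}). Hence the coefficient of $z$ in (\ref{rel2}) expresses the
identity of $W^i_e$ as a sum of two maps, one factoring through
$\theta^{i+1}_f$ and the other through $\theta^i_e$. Therefore
\begin{equation}\label{mesh}
\dim W^i_e\le\rk\theta^{i+1}_f+\rk\theta^i_e.
\end{equation}
Add these inequalities over all such $e$ and all $i<m$ with
$i\not\equiv m$ mod $2$. The left sides add up to $r$, and no map occurs
twice on the right. This proves the claim.

The rank of $D(\pi)$ is at least the rank of $D$ modulo $(p,z)$, so
equality holds in (\ref{upper}) for $B_0$. As $B_0$ is free,
$\Lambda(B_0)=0$ and $e(B_0)=\sigma$. Put $H=H^{m+1}(\bar B_0)$. Since
$\bar B_0$ is stably zero, $L[1]$ is stably isomorphic to $H[-m-1]$.
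Hence $\dim\st{L[1]}=e(B_0)=\sigma$.

\emph{Step 3: the map $L^G\to U/xU$.} Suppose that it is not zero.
Choose a large $N\equiv m$ mod $2$ and let $Z$ be the lattice of
cocycles in $C^N$, so that $U=\st{\bar Z[-N]}$. Let $Y=\Z_p$ for even
$m$ and $Y=\Z_p[\zeta]$ for odd $m$. A decomposition of $Z$ gives a
decomposition of $U$ into copies of $V_1$ and $V_{p-1}$, where the
copies of $V_1$ come from the summands $Y$. Since
$V_{p-1}^G\subset xV_{p-1}$, there is a projection $Z\to Y$ for which
\begin{equation}\label{comp}
L\to U\to\st{\bar Y[-N]}=V_1
\end{equation}
is non-zero on $L^G$, and hence split surjective.

The module $Y$ has a $2$-periodic free resolution, which we place in
degrees less than $N$. The map $Z\to Y$ lifts to a chain map from
$C^{<N}$ to this resolution. In degree $m+1$ it induces a map
$C^{m+1}/\partial C^m\to Y$, with reduction $H\to\bar Y$. The inclusion
$\bar C^{\ge m+2}\subset\bar C$ is a stable isomorphism, under which
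$L\to U$ becomes $\partial:H[-m-2]\to\bar C^{\ge m+2}$. Therefore
$H\to\bar Y$ represents a shift of (\ref{comp}). It is stably split
surjective, and hence split surjective, because $\bar Y$ is
indecomposable and not free.

Let $B_1$ be the kernel of the resulting surjection $B_0\to Y[-m-1]$.
Step 1 applies to $B_1$, and $H\cong H^{m+1}(\bar B_1)\oplus\bar Y$.
Thus $\Lambda(B_1)=1$ and $e(B_1)=\sigma-(p-1)$. This contradicts
(\ref{upper}).
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{torus}}\label{sTorus}

Coefficients are rational. Let $A=H^*_{S^1}(M)$ and $J=H^*_{S^1}(M,F)$.
By \cite[3.10.9, 3.10.12]{AP}, $J=H^*(M/S^1,F)$ and $J$ vanishes in high
degrees. The exact sequence of the pair shows that $J$ is finite
dimensional, that $A$ has rank $b(F)$ over $\Q[t]$, and that the image
of $J$ in $A$ is the torsion submodule $A_0$.

Choose $N$ such that $J^i=0$ for $i\ge2N$. The space
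$M_N=M\times_{S^1}S^{2N+1}$ is a bundle over $\CC P^N$ with fiber $M$,
so it is a $PD_\Q(n+2N)$-space. It has a Gysin sequence of $A$-modules
$$A\stackrel{t^{N+1}}{\longrightarrow}A\stackrel{\iota}{\longrightarrow}
H^*(M_N)\stackrel{\delta}{\longrightarrow}A
\stackrel{t^{N+1}}{\longrightarrow}A.$$
In the relative sequence, $\delta:H^{i+2N+1}(M_N,F_N)\to J^i$ is an
isomorphism for $i\ge0$. For $a\in J$, let $\hat a$ be the image of
$\delta^{-1}a$ in $H^*(M_N)$. Define
$\int a=\langle\hat a,[M_N]\rangle$ for $a\in J^{2m}$.

The next lemma is a form of equivariant Poincar\'e duality; compare
\cite{AFP}.

\begin{lemma}
The formula $\int ab$ induces non-degenerate pairings
$A_0^{2m-i}\times A_0^i\to\Q$.
\end{lemma}

\begin{proof}
We have $\int ab=\pm\langle\hat a\cdot\iota(b),[M_N]\rangle$. So
$\int ab$ depends only on the image of $b$ in $A_0$, and by graded
commutativity the same holds for $a$. Let $0\ne b\in A_0^i$. Then
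$\iota(b)\ne0$, so $c\cdot\iota(b)\ne0$ for some $c$ of degree $n+2N-i$.
Since $\delta c\in A_0$, we can write $c=\hat a+\iota(c')$. The product
$c'b$ lies in $A_0^{n+2N}=0$. Hence $\int ab\ne0$.
\end{proof}

Let $s$ be the number of cyclic summands of $A_0$. The Gysin sequence of
$M\to M\times_{S^1}ES^1$ gives $b(M)=b(F)+2s$. Multiplication by $t$ is
self-adjoint on $A_0$, so
$$s=\dim A_0-\rk(t|A_0)\equiv
\dim A_0^m+\rk(t:A_0^{m-1}\to A_0^{m+1})\pmod2.$$
The two terms on the right are the ranks of $\int ab$ on $A_0^m$ and of
$\int abt$ on $A_0^{m-1}$. One of these forms is induced by $Q$. The
other is skew-symmetric and has even rank, which is also the source of
the congruences in \cite{Si,AHP}. This proves the first formula.

Let $m$ be even, so that $s\equiv\dim A_0$ mod $2$. We have
$\dim J=\dim A_0+c$, where $c$ is the codimension of $A/A_0$ in
$H^*(F)\otimes\Q[t]$. Both of these are free graded modules, and $2c$ is
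the difference of the sums of the degrees of their bases.

As a graded space, $H^*(M)$ is the sum of $(A/A_0)\otimes_{\Q[t]}\Q$, of
$A_0/tA_0$, and of $\ker t$ with degrees raised by $1$. By the lemma,
the last two summands together have average degree $n/2$. So does
$H^*(M)$. Hence the degrees of a basis of $A/A_0$ add up to $nb(F)/2$.
If the components $F_j$ of $F$ have dimensions $n_j$, it follows that
$$2c=\sum_j\frac{n-n_j}2\,b(F_j)\equiv b(F)-b(F')\pmod4,$$
because each $n_j$ is odd and each $b(F_j)$ is even. Finally
$\chi(F)=0$, so $\dim J\equiv\chi(M/S^1)$ mod $2$. Therefore
$$b(M)\equiv b(F)+2\dim J-2c\equiv b(F')+2\chi(M/S^1)\pmod 4.$$
This is the second formula.\qed

\subsection{Proof of Proposition \ref{euler}}\label{sEuler}

\begin{lemma}\label{model}
Let $G$ act on $X$, where $b_p(X)<\infty$. There is a bounded below
complex $C$ of finitely generated free $\Z_p[G]$-modules, with bounded
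cohomology, such that $\bar C$ is equivariantly quasi-isomorphic to the
$\F_p$-cochains of $X$. Moreover
$$\st{\bar C}=V_1^a\oplus V_{p-1}^b,\qquad \Lambda(\tau_{\le N}C)=a-b
\quad\text{for large $N$},$$
where $a=\dim H^{ev}(X^G;\F_p)$ and $b=\dim H^{odd}(X^G;\F_p)$. The same
holds for cochains and cohomology relative to a fixed point.
\end{lemma}

\begin{proof}
The integral Alexander--Spanier cochains are torsion free and reduce to
the $\F_p$-cochains. Their $p$-adic completion has the same two
properties. Since it is complete and its reduction has finite
dimensional cohomology, its cohomology is finitely generated over
$\Z_p$. Take a resolution of its derived $\Z_p$-dual by finitely
generated free $\Z_p[G]$-modules, and let $C$ be the dual of that
resolution.

By Smith theory $b_p(X^G)<\infty$. The hypercohomology of $G$ with
coefficients in the $\F_p$-cochains of $(X,X^G)$ is $H^*(X/G,X^G;\F_p)$,
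and it vanishes in high degrees; see \cite{Sw} and
\cite[Prop. A.11]{Qu}. So these cochains are stably zero, and $\bar C$
is stably isomorphic to the cochains of $X^G$, on which $G$ acts
trivially. This gives $\st{\bar C}$. For large even $N$, the only
non-free term of $\tau_{\le N}C$ is the lattice $Z$ of cocycles of
degree $N$. Since $\st{\bar Z}=V_1^a\oplus V_{p-1}^b$, the trace of $g$
on $Z$ is $a-b$.
\end{proof}

Proposition \ref{euler} follows from Corollary \ref{split} applied to
$\tau_{\le N}C$.\qed

\subsection{Proof of Theorem \ref{Zp}}\label{sZp}

Let $\Gamma$ be a bounded complex of finite $\F_p[G]$-modules
quasi-isomorphic to the cochains of $M$. The cup product and the map
$\Gamma\to\tau_{\ge n}\Gamma\simeq\F_p[-n]$ give an isomorphism
\begin{equation}\label{PD}
\Gamma^*[-n]\cong\Gamma
\end{equation}
in the derived category of $\F_p[G]$. If $M^G\ne\emptyset$, let $C$ be
the complex of Lemma \ref{model} for the cochains relative to a fixed
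point, so that $\Gamma\cong\F_p\oplus\bar C$.\medskip

\noindent{\bf Even $n$.} We first show that
\begin{equation}\label{chi}
\chi(M^G)=\sum_{\rm small}(-1)^ij-\sum_{\rm large}(-1)^i(p-j).
\end{equation}
If $M^G=\emptyset$, our division of the blocks is a splitting, and
Proposition \ref{euler} applies. Otherwise we follow the proof of
Corollary \ref{split} for $B=\tau_{\le N}C$. The only difficulty is that
the small block $\omega$ of type $(n,1)$ may be adjacent to large blocks
of type $(n-1,2)$. All of these belong to $I$.

By (\ref{PD}), $\F_p[-n]$ is a direct summand of $\Gamma$. Since
$\bar C$ is a bounded below complex of injective modules, a generator of
$H^n(\bar C)$ is therefore represented by an invariant cocycle $c$. The
vectors $(c,0)$ and $(0,c)$ span a subcomplex of $\bar P$, which
projects isomorphically onto the two-term summand belonging to $\omega$.
So we may choose $u_\omega\equiv(c,0)$ and $v_\omega\equiv(0,c)$ mod
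$p$. Then $hu_\omega\equiv0$, that is, $\Theta_{\alpha\omega}\equiv0$
mod $p$ for $i_\alpha=n-1$. Now consider the rescaled submatrix in the
proof of Proposition \ref{key}. Its entries are integral by (\ref{val}).
Its reduction differs from the identity only in the off-diagonal entries
of row $\omega$. It is still invertible, and (\ref{chi}) follows.

The components of $M^G$ are Poincar\'e duality spaces of even dimension.
Their odd cohomology carries a non-degenerate skew-symmetric form, so
$b_p(M^G)\equiv\chi(M^G)$ mod $4$. By (\ref{chi}),
$$\frac{w(M)-\chi(M^G)}2=\sum_{{\rm small},\ i\ {\rm odd}}j
+\sum_{{\rm large},\ i\ {\rm even}}(p-j).$$
The blocks of degree $i\ne m$ occur here in dual pairs. In degree $m$,
an odd term comes from a size $j\equiv m$ mod $2$. Such sizes have even
multiplicity, by Lemma \ref{forms} applied to the cup product. Hence the
right side is even, as required.\medskip

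\noindent{\bf Odd $n$.} By (a), $M^G\ne\emptyset$. By Lemma \ref{model}
and (\ref{PD}), $\st{\Gamma}=V_1^k\oplus V_{p-1}^k$, where
$2k=b_p(M^G)$. Put $\Gamma'=\tau_{\le m}\Gamma$ and
$\Gamma''=\Gamma/\Gamma'$. We check that Proposition \ref{parity}
applies to $\st{\Gamma'}\to\st{\Gamma}$.

Regard (\ref{PD}) as a class $\eta\in H^n(G;\Gamma\otimes\Gamma)$. Its
image in $H^n(\Gamma\otimes\Gamma)$ is the diagonal class, on which the
graded interchange $\epsilon$ of the factors acts by $(-1)^n=-1$. The
complex $\Gamma''\otimes\Gamma''$ has no cohomology in degrees up to
$n$. So $\eta$ lifts to $H^n(G;\Delta)$, where
$\Delta=\Gamma'\otimes\Gamma+\Gamma\otimes\Gamma'$. Replace the lift by
its $\epsilon$-anti-invariant part, which still maps to the diagonal
class. Modulo $\Gamma'\otimes\Gamma'$ it becomes a pair
$$(\eta_1,-\epsilon\eta_1)\in H^n(G;\Gamma'\otimes\Gamma'')\oplus
H^n(G;\Gamma''\otimes\Gamma').$$
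The morphism $\eta_1:(\Gamma')^*[-n]\to\Gamma''$ induces Poincar\'e
duality in cohomology, so it is an isomorphism.

Let $\kappa\in H^{n+1}(G;\Gamma'\otimes\Gamma')$ be the coboundary of
$\eta_1$. The coboundary of the pair is zero, so
$\epsilon\kappa=\kappa$. Up to sign, $\kappa$ is the composition of
$\eta_1$ with $\Gamma''\to\Gamma'[1]$. Thus we have a triangle
$$(\Gamma')^*[-n-1]\stackrel{\kappa}{\longrightarrow}\Gamma'
\longrightarrow\Gamma.$$
As $n+1$ is even, periodicity turns $\kappa$ into an
$\epsilon$-invariant element of
$\hat H^0(G;\st{\Gamma'}\otimes\st{\Gamma'})$. As $p$ is odd, this
element is represented by a symmetric homomorphism. So Proposition
\ref{parity} applies.

Conditions (a), (b), (c) say exactly that $C$ satisfies (\ref{adm}). In
the notation of Proposition \ref{trunc}, the map
$\st{\Gamma'}\to\st{\Gamma}$ is the sum of the identity of $V_1$ and of
$L\to U$. Hence $\rho=1$, and
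\begin{equation}\label{k}
k\equiv(p-1)+\sigma+1\equiv1+\sum e'_\alpha+r\pmod2,
\end{equation}
where the sum is over the non-free blocks of degrees $1,\dots,m$. Such a
block of size $1$ or $p-1$ has $e'_\alpha=1$ and is not counted by $r$.
One of size $2\le j\le p-2$ contributes to (\ref{k}), mod $2$, the
number $j$ if $m$ is odd and $p-j$ if $m$ is even, whatever the parity
of its degree. These are the weights in the definition of $w(M)$.
Therefore $k\equiv w(M)/2$ mod $2$.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\Sigma(M)$ is admissible, and it suffices to see that all
non-free blocks can be taken to be small. This is clear unless
$n\equiv1$ mod $4$. In that case the right side of (\ref{mesh}) vanishes
for odd $i<m$, so all non-free blocks have size $1$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{sSharp}

Let $N=n$ for even $n$ and $N=n+1$ for odd $n$. If $n$ is even then
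$m\ge2$, since $\Sigma$ contains adjacent types. We use compact oriented
smooth $G$-manifolds $W$ of dimension $N$, built from handles of index
at most $m$, whose fixed point sets are orientable and of codimension at
least $2$. If $W$ is connected then so is $\partial W\setminus W^G$.

For connected $W$, let $M(W)$ be the double of $W$ if $n$ is even, and
$\partial W$ if $n$ is odd. In the first case
$H_i(M(W))\cong H_i(W)\oplus H^{n-i}(W)$ as $G$-modules. In the second,
$H_i(M(W))\cong H_i(W)$ for $i\le m$. Thus the module $H_*(W;\F_p)$
determines the module $H^*(M(W);\F_p)$, and both have the same types of
blocks in degrees $1,\dots,m$.

Call a class in $H_i(W;\Z)$, $1\le i<m$, \emph{good} if it is
represented by a map $S^i\to\partial W\setminus W^G$ along which $TW$ is
trivial. The good classes form a $\Z[G]$-submodule. Since
$\dim\partial W\ge2i+1$, general position in the orbit space represents
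a good class by a framed embedded sphere with disjoint translates. We
can then attach a free orbit of $(i+1)$-handles along it, without
changing $W^G$.\medskip

\noindent{\bf Single blocks.} For $0\le l\le m$, let $\cA_l$ be the disc
bundle of $\xi\oplus\CC^c$ over $S^l$. Here $\xi$ is a stably trivial
bundle with trivial action, $g$ acts on $\CC^c$ by a primitive $p$-th
root of unity, $c\ge1$, and the total dimension is $N$. The reduced
homology of $\cA_l$ is a single block of type $(l,1)$. Its generator
$\mathbf a$ is the sphere $S^l\times\{v\}$, where $v\in\CC^c$ is a unit
vector. It is good for $1\le l<m$.

For $l<m$, attach a free orbit of $(l+1)$-handles along this sphere, and
call the result $\cB_{l+1}$. It is homotopy equivalent to a wedge of
$(l+1)$-spheres, and $H_{l+1}$ is the augmentation ideal of $\Z[G]$. Mod
$p$ this is a block of type $(l+1,p-1)$. Let $l+1<m$. A generator
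$\mathbf b$ is represented in the free part of the boundary by discs
parallel to the cores of two handles, joined by the product of $S^l$
with an arc from $v$ to $gv$. The obstruction to the triviality of the
tangent bundle is a $G$-invariant homomorphism
$H_{l+1}\to\pi_{l+1}(BSO)$. It vanishes, since the coinvariants of
$H_{l+1}$ have order $p$. So $\mathbf b$ is good.\medskip

\noindent{\bf Adjacent blocks.} Let $(i,j)$ and $(i+1,j')$ be adjacent
types in $\Sigma$. Attach a free orbit of $(i+1)$-handles to $W_0$ along
the following good class:
$$\begin{array}{l|l|l}
 & W_0 & \text{class}\\ \hline
j'=j+1 & \cB_i & x^j\mathbf b\\
j'=j-1 & \cA_i\cup(\text{free orbit of trivial $i$-handles}) &
\mathbf a+x^{j-1}\mathbf c\\
j'=j & \cA_i\natural\cB_i & \mathbf a+x^{j-1}\mathbf b
\end{array}$$
Here $\mathbf c$ generates the summand $\Z[G]$ given by the trivial
handles. The boundary connected sum is taken at fixed points with the
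same tangent representation. In each case the map
$\F_p[G]\to H_i(W_0;\F_p)$ given by the class has cokernel $V_j$. Its
kernel is an ideal of dimension $j'$, and so it is $V_{j'}$. Hence the
reduced homology of the resulting $W$ consists of the two given
blocks.\medskip

\noindent{\bf Even $n$.} Take $c=1$ and $\xi$ trivial throughout. For
$l<m$ the rank of $\xi$ is positive, so the boundary sums exist. We have
$b_p(W^G)=3$ in the last row of the table, and $b_p(W^G)=2$ for all the
other manifolds above. Also $b_p(M(W)^G)=2b_p(W^G)$. So the number
$$\beta(M)=\tfrac12\,b_p(M^G)-1$$
is even for the doubles from the last row, and odd for all the others.
It is additive under connected sums at fixed points.

Let $\tau_1,\dots,\tau_s$ be a chain of adjacent types in $\Sigma$
leading from size $1$ to size $p-1$. Let $M_0$ and $M_s$ be the doubles
belonging to the single blocks $\tau_1$ and $\tau_s$. For $0<q<s$, let
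$M_q$ be the double belonging to the pair $\tau_q,\tau_{q+1}$. Put
$$M'=M_0\#M_2\#\cdots,\qquad M''=M_1\#M_3\#\cdots.$$
Each $\tau_q$ is used once in $M'$ and once in $M''$, so their
cohomology modules are isomorphic. The size changes an odd number of
times along the chain, because $p-2$ is odd. Hence
$\beta(M')+\beta(M'')$ is odd.\medskip

\noindent{\bf Odd $n$.} For each even $l\le m$ we use two versions of
$\cA_l$. If $l\ge2$, take $c=m+1-l$, and let $\xi$ be either trivial of
rank $l$ or $TS^l$. The fixed point set of the boundary is
$S^l\times S^{l-1}$ or the unit tangent bundle of $S^l$, which is an
$\F_p$-homology sphere. If $l=0$, take the disjoint union of the disc
$D(\R^2\oplus\CC^m)$ with either a copy of itself or $D(\CC^{m+1})$, and
form $\cB_1$ by joining the discs with a free orbit of $1$-handles. (For
$n=3$ this is the example from \cite{Si}.) For every even $l$, the fixed
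point sets of the two boundaries have $b_p=4$ and $b_p=2$.

Thus $\cA_i$ has two versions for even $i$, and $\cB_i$ has two versions
for odd $i$. Their boundaries prove the theorem if $\Sigma$ violates (a)
or (b). If $\Sigma$ violates (c), it contains adjacent types $(i,j)$,
$(i+1,j')$ such that $i$ is odd and $j'=j+1$, or $i$ is even and
$j'=j-1$, or $j'=j$. In each case the manifold $W_0$ of the table
contains the piece with two versions. In the last case we take the other
piece with trivial $\xi$ and with the same $c$ as the first ($c=m$ if
$i=1$). Its bundle $\xi$ then has positive rank, so the boundary sum
exists. We obtain two manifolds $\partial W$ with isomorphic cohomology
modules, whose fixed point sets have total Betti numbers differing by
$2$.\qed

\end{document}
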